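\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}

\newcommand{\proof}{\noindent{\em Proof: }}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex}

\DeclareMathOperator{\PG}{PG}
\def\St{{\mathsf{Star}}}
\def\Li{{\mathsf{Line}}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\Q{{\mathsf Q}}
\def\one{{\mathbf 1}}

\begin{document}

\title{A short proof for the derived Cameron-Liebler line classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that switching a Bruen-Drudge line
class of $\PG(3,q)$, $q$ odd, yields a Cameron-Liebler line class with
parameter $\frac{q^2+1}{2}$, which is not equivalent to the original one
when $q>3$.
\end{abstract}

\section{Introduction}

We work in the projective space $\PG(3,q)$ over the field $\mathbb{F}_q$,
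and write $\overline{\cL}$ for the set of lines outside a line set $\cL$.
A {\it spread} is a partition of the points into lines; it has $q^2+1$
members. A line set that shares exactly $x$ lines with each spread is a
{\it Cameron-Liebler line class} with parameter $x$.

The lines through a point form such a class, and so do the lines in a
plane. Cameron and Liebler \cite{CL} expected every example to arise from
these by disjoint unions and complements. Drudge \cite{Drudge} refuted this
for $q=3$, and Bruen and Drudge \cite{BD} used an elliptic quadric to obtain
a class with $x=\frac{q^2+1}{2}$ for each odd $q$. A second family was found
in \cite{DDMR} and \cite{FMX}. Later developments are surveyed in
\cite{Ihringer}.

Gavrilyuk, Matkin and Penttila \cite{GMP}, and independently Cossidente and
Pavese \cite{CP1}, modified the Bruen-Drudge class at one point of the
quadric, and proved that the result is a new line class for $q>3$. The proof
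in \cite{GMP} quotes the theorem of Bruen and Drudge. It then counts the
lines of their class in every plane, using the polarity, and through every
point, using tangents to conics, and compares these numbers with those of
the modified class. The account of Cossidente and Pavese in
\cite[Section~2]{CP2} uses the orbits of ${\rm P\Omega}^-(4,q)$, and lists
five plane numbers and five point numbers for the modified class.

In this note, the comparison of lists is replaced by one inequality. We
look only at how much the number of lines of a class through a point can
vary. For the Bruen-Drudge class, a single identity gives the
Cameron-Liebler property and shows that this variation is
$\frac{(q+1)^2}{2}$ (see Lemma~\ref{lemma-bd}). The modification creates a
variation of $q^2-1$, both between two points and between two planes, and
this number is larger exactly when $q>3$ (see Theorem~\ref{theo-main}). The
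proof needs no polarity, conics or group orbits, and no count in a
non-tangent plane. It assumes no result on Cameron-Liebler line classes, not
even that of Bruen and Drudge.

Several ingredients are borrowed. The description of line classes by weights
on points goes back to \cite{CL}. Our weights are those written down for
$q=3$ by Filmus \cite[Section~1]{Filmus}, and for general $q$ they can be
read off from the tactical decomposition in \cite[Section~2]{CP2}. The
switching is that of \cite{GMP,CP1}, and the two tangent planes in our proof
already appear in \cite{GMP}. What we add is the inequality, obtained
directly from the weights, and a verification by hand of the exceptional
case $q=3$.

\section{Weights in Cameron-Liebler line classes}

As in \cite{GMP}, $\St(P)$ is the set of lines through a point $P$, and
$\Li(\pi)$ is the set of lines in a plane $\pi$. Each has $q^2+q+1$
elements. We write $\one_{\cM}$ for the characteristic function of a line
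set $\cM$.

\begin{lemma}\label{lemma-weights}
Let $\cL$ be a line set, and let $f$ be a real function on the points with
\begin{equation}\label{eq-weights}
\sum_{P\in\ell}f(P)=\one_{\cL}(\ell)\quad\text{for every line }\ell.
\end{equation}
Then $\cL$ is a Cameron-Liebler line class with parameter $x=\sum_P f(P)$,
and
\[
|\St(P)\cap\cL|=x+q(q+1)f(P)\quad\text{for every point }P.
\]
\end{lemma}
\proof Sum (\ref{eq-weights}) over the lines of a spread, which cover each
point once. Then sum it over the lines through $P$, which cover $P$ exactly
$q^2+q+1$ times and each other point once. \wbull
\medskip

For a line set $\cM$, define
\begin{align*}
\Delta(\cM)&:=\max_P|\St(P)\cap\cM|-\min_P|\St(P)\cap\cM|,\\
\Delta^*(\cM)&:=\max_\pi|\Li(\pi)\cap\cM|-\min_\pi|\Li(\pi)\cap\cM|.
\end{align*}
Both numbers are unchanged by collineations and by passing to
$\overline{\cM}$, while a duality interchanges them.

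\section{Application of weights}

Let $q$ be odd, and let $\chi$ be the quadratic character of $\mathbb{F}_q$,
with $\chi(0)=0$. For a quadratic form $F$ and a projective point $P$, the
value $\chi(F(P))$ does not depend on the vector representing $P$.

Let $\cQ$ be an elliptic quadric of $\PG(3,q)$, defined by a form $\Q$. We
use the following basic facts (see \cite{Hirschfeld}). The quadric has
$q^2+1$ points, and a line meets it in $0$, $1$ or $2$ points; the line is
then called {\it external}, {\it tangent} or {\it secant}. Each $R\in\cQ$
lies in a {\it tangent plane}, which meets $\cQ$ only in $R$, and the $q^2$
lines through $R$ outside this plane are secants.

A non-degenerate binary form vanishes at $0$ or $2$ points of a line, and a
degenerate one can be written as $aX^2$. Hence $\Q$ is non-degenerate on
secant and external lines, while on a tangent it has the shape $aX^2$ with
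$a\ne0$. Put the tangent in $\cT^1$ if $\chi(a)=1$, and in $\cT^2$ if
$\chi(a)=-1$. Let $\mathcal{S}$ be the set of secants, and set
\[
\cL:=\mathcal{S}\cup\cT^1.
\]
The {\it Bruen-Drudge classes} are the sets $\cL$ obtained in this way from
elliptic forms, together with their complements. They include
$\mathcal{S}\cup\cT^2$, which comes from a non-square multiple of $\Q$.

Fix a point $P_1\in\cQ$ with tangent plane $\tau_1$. The {\it switched
class} $\cL'$ is obtained from $\cL$ by removing the $q^2$ secants through
$P_1$ and adding the $q^2$ lines of $\tau_1$ that miss $P_1$, all of which
are external. Thus
\begin{equation}\label{eq-switch}
\one_{\cL'}=\one_{\cL}+\one_{\Li(\tau_1)}-\one_{\St(P_1)}.
\end{equation}

The first lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{lemma-balance}
If $F$ is a non-degenerate quadratic form in an even number of variables
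over $\mathbb{F}_q$, then $\sum_P\chi(F(P))=0$, where $P$ runs over all
projective points.
\end{lemma}
\proof Fix a non-square $\nu$. After diagonalising, $F$ is a sum of forms
$a(X^2-dY^2)$, $ad\neq0$, in disjoint pairs of variables. For each summand
there are $u,v$ with $u^2-dv^2=\nu$, since $u^2$ and $\nu+dv^2$ each take
$\frac{q+1}{2}$ values. The substitution $(X,Y)\mapsto(uX+dvY,\,vX+uY)$ has
determinant $\nu$ and multiplies the summand by $\nu$. Together, these
substitutions permute the points and reverse the sign of $\chi(F(P))$.
\wbull

\begin{lemma}\label{lemma-bd}
The set $\cL$ and the function
\[
f(P):=\frac12\ \text{ for }P\in\cQ,\qquad
f(P):=\frac{\chi(\Q(P))}{2q}\ \text{ for }P\notin\cQ
\]
satisfy {\rm(\ref{eq-weights})}. Consequently, $\cL$ is a Cameron-Liebler
line class with parameter $\frac{q^2+1}{2}$, and
$\Delta(\cL)=\frac{(q+1)^2}{2}$.
\end{lemma}
\proof On a secant or an external line, the weights of the points off $\cQ$
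cancel by Lemma~\ref{lemma-balance}, leaving $1$ or $0$, respectively. On a
tangent the sum is $\frac12+q\cdot\frac{\chi(a)}{2q}$, which is $1$ for
$\cT^1$ and $0$ for $\cT^2$. This proves (\ref{eq-weights}). By
Lemma~\ref{lemma-balance} applied to the whole space,
$\sum_Pf(P)=\frac{|\cQ|}{2}=\frac{q^2+1}{2}$. Lemma~\ref{lemma-weights} now
gives the parameter, and also
$\Delta(\cL)=q(q+1)\bigl(\frac12+\frac1{2q}\bigr)=\frac{(q+1)^2}{2}$. \wbull

\begin{theo}\label{theo-main}
For every odd $q$, the set $\cL'$ is a Cameron-Liebler line class with
parameter $\frac{q^2+1}{2}$. If $q>3$, then no element of
${\rm P\Gamma L}(4,q)$ and no duality maps $\cL'$ to $\cL$, to
$\overline{\cL}$, or to any other Bruen-Drudge class.
\end{theo}
\proof A spread has exactly one line through $P_1$. It also has exactly one
line in $\tau_1$, since its $q^2+1$ lines partition the $q^2+q+1$ points of
$\tau_1$ into parts of size $1$ or $q+1$. So the first claim follows from
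(\ref{eq-switch}) and Lemma~\ref{lemma-bd}.

Take a second point $P_2\in\cQ$, with tangent plane $\tau_2$. The points
$P_1$ and $P_2$ have the same weight, so by Lemma~\ref{lemma-weights} they
lie on the same number $n$ of lines of $\cL$. Discarding the secants, we see
that $\tau_1$ and $\tau_2$ both contain $n-q^2$ lines of $\cL$.

Now switch, noting that $P_2\notin\tau_1$ and $P_1\notin\tau_2$. The point
$P_1$ loses $q^2$ lines, while the only change at $P_2$ is the loss of
$P_1P_2$. The plane $\tau_1$ gains $q^2$ lines, while the only change in
$\tau_2$ is the gain of $\tau_1\cap\tau_2$. Therefore
\[
\Delta(\cL')\ge q^2-1\quad\text{and}\quad\Delta^*(\cL')\ge q^2-1,
\]
so every image of $\cL'$ under a collineation or a duality has
$\Delta\ge q^2-1$. By Lemma~\ref{lemma-bd}, every Bruen-Drudge class has
$\Delta=\frac{(q+1)^2}{2}$, and
\[
q^2-1-\frac{(q+1)^2}{2}=\frac{(q+1)(q-3)}{2}>0
\]
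for $q>3$. \wbull
\medskip

We close by proving two side remarks of \cite{GMP}, neither of which is
needed for the theorem.

First, the classes with parameter $\frac{q^2+1}{2}$ that come from
\cite{DDMR,FMX} contain, by construction, all lines in some plane or all
lines through some point. They are not equivalent to $\cL'$ or
$\overline{\cL'}$, because {\it each point and each plane is incident with a
line of $\cL'$ and with a line of $\overline{\cL'}$}. To see this, we use
Lemmas~\ref{lemma-weights} and~\ref{lemma-bd}.
\begin{itemize}
\item A point of $\cQ$ lies on $q^2+\frac{q+1}{2}$ lines of $\cL$, so half
of its $q+1$ tangents are in $\cL$. The switch affects no tangent, which
settles the points of $\cQ$ and the tangent planes.
\item A point off $\cQ$ lies on at least $\frac{q(q-1)}{2}>1$ lines of $\cL$
and at least $\frac{q(q+1)}{2}>q$ lines of $\overline{\cL}$. The switch
affects at most one of the former and at most $q$ of the latter.
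\item A non-tangent plane meets $\cQ$ in a conic \cite{Hirschfeld}, so it
contains $\frac{q(q+1)}{2}>q$ secants and $\frac{q(q-1)}{2}>1$ external
lines. The switch affects at most $q$ of the former and at most one of the
latter.
\end{itemize}

Second, {\it for $q=3$ the class $\cL'$ is projectively equivalent to
$\overline{\cL}$}, so the hypothesis $q>3$ cannot be dropped. In \cite{GMP}
this case is settled by Drudge's classification or by computer. Choose
coordinates with $\Q=X_1^2+X_2^2+X_3X_4$ and $P_1=(0,0,1,0)$, so that
$\tau_1$ is the plane $X_4=0$. The form
\[
\widetilde{\Q}:=\Q(X_1+X_2,\,X_1-X_2,\,-X_3-X_4,\,X_4)=-\Q-X_4^2
\]
arises from $\Q$ by an invertible substitution, so the class
$\widetilde{\cL}$ that it defines is a projective image of $\cL$. Let
$\widetilde f$ be its weight function. Off $\tau_1$ we have $X_4^2=1$, so
$(\Q,\widetilde{\Q})$ equals $(0,-1)$, $(1,1)$ or $(-1,0)$, and
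$f+\widetilde f=\frac13$ in each case. On $\tau_1$ we have
$\widetilde{\Q}=-\Q$, so $f+\widetilde f$ is $1$ at $P_1$ and $0$ elsewhere.
Summing along lines gives
\[
\one_{\cL}+\one_{\widetilde{\cL}}=1-\one_{\Li(\tau_1)}+\one_{\St(P_1)},
\]
and by (\ref{eq-switch}) this says that $\cL'$ is the complement of
$\widetilde{\cL}$.

\end{document}
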